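\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Non-smooth response solutions for quasi-periodically forced strongly dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $\e\ddot x+\dot x+\e g(x)=\e f(\omega t)$, with $f$ and $g$ analytic, can have quasi-periodic solutions which are not smooth on the torus, even for the golden mean frequency. For $g(x)=x^2$, any $\omega\in\R^2$ of bounded type and any small $\e>0$, we find a trigonometric polynomial $f$ such that the only bounded solution is $u(\omega t)$, with $u$ H\"older continuous but in $W^{1,1}$ of no open set. Under slow forcing such solutions occur, for any damping, near any non-degenerate extremum of $g$, for instance in the damped pendulum. They arise where a stable and an unstable torus collide, and are met along every path from weak to strong forcing. The proof rests on real and complex a priori bounds for cross-ratios of solutions.
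\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{main}
\e\ddot x+\dot x+\e\,g(x)=\e\,f(\omega t),
\end{equation}
with $\omega\in\R^2$ and with $g$ and $f:\T^2\to\R$ real analytic, models an oscillator with damping $1/\e$ under a quasi-periodic force. For $g(x)=x^2$ it is the varactor equation of circuit theory, and for $g(x)=\sin x$ the damped pendulum. A \emph{response solution} is a solution $x(t)=u(\omega t)$ with $u$ continuous on $\T^2$.

If the damping dominates the forcing, analytic response solutions exist near the points where $g$ crosses the average of $f$ \cite{GBD,CCL,CFG}. For a transversal crossing no arithmetic condition is needed \cite{GV,WL}. Recalling Denjoy's theorem, Corsi, Feola and Gentile \cite[\S4]{CFG} observe that a response solution might also exist without being smooth, in which case their expansions could not reach it. They had Liouville frequencies in mind. We show that for large forcing this happens even at the least resonant frequencies.

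\begin{hyp}\label{h1}
There is $\gamma>0$ such that $|\omega\cdot\nu|\ge\gamma/|\nu|$ for all $\nu\in\Z^2\setminus\{0\}$.
\end{hyp}

\begin{hyp}\label{h2}
The function $V:\T^2\to\R$ is real analytic and attains its minimum at finitely many points.
\end{hyp}

An example is $\omega=(1,(\sqrt5-1)/2)$, $V(\psi)=\cos\psi_1+\cos\psi_2$. We call a response solution \emph{critical} if $u$ is H\"older continuous but belongs to $W^{1,1}$ of no non-empty open subset of $\T^2$. In particular $u$ is not Lipschitz on any open set.

\begin{theorem}\label{t1}
Assume Hypotheses \ref{h1} and \ref{h2}, and let $g(x)=x^2$. For every small enough $\e>0$ there are $\mu,A\in\R$, bounded uniformly in $\e$, such that \eqref{main} with $f=\e^{-2}(\mu+AV)$ has exactly one solution bounded on $\R$. It is a critical response solution.
\end{theorem}

\begin{theorem}\label{t2}
Assume Hypotheses \ref{h1} and \ref{h2}. Let $g'(x_*)=0\ne g''(x_*)$, and let $\e>0$ be arbitrary. For every small enough $\Omega>0$ there are $\mu,A\in\R$, bounded uniformly in $\Omega$, such that \eqref{main} with frequency vector $\Omega\omega$ and $f=g(x_*)+\Omega^2(\mu+AV)$ has a critical response solution $x_*+O(\Omega)$.
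\end{theorem}

A uniformly attracting response solution is smooth \cite{St}, so we work at the boundary of stability. Both problems scale to
\begin{equation}\label{nf}
\e\ddot x+\dot x+x^2+p(x)=\mu+V(\omega t).
\end{equation}
Fix a large number $B$, let $p$ be real analytic on the disc $|x|\le2B$, and put $\delta=\e+\sup|p|$. A solution of \eqref{nf} will be called \emph{bounded} if it is real and $|x(t)|\le B$ for all $t\in\R$. The \emph{threshold} $\mu_c$ is the least $\mu$ for which there is one. For $\delta=0$, \eqref{nf} is the Riccati equation of $\ddot\phi=(\mu+V)\phi$, and $-\mu_c$ is the bottom of the spectrum of $-d^2/dt^2+V(\omega t)$. We write $L(V)$ for the Lyapunov exponent at that energy.

\begin{theorem}\label{t3}
Assume Hypothesis \ref{h1}. Let $V_\alpha$, $\alpha\in[0,1]$, be a continuous path of real analytic functions bounded on a fixed complex strip, with $V_0=0$ and $L(V_1)>0$. For $B$ large there are $\delta_0,\beta>0$ such that, if $\e>0$ and $\delta\le\delta_0$, then for some $\alpha_*\in(0,1)$ the following hold.
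\begin{enumerate}
\item For $\alpha\le\alpha_*$ and $\mu=\mu_c$, \eqref{nf} has exactly one bounded solution. It is a H\"older continuous response solution with top Lyapunov exponent zero. It attracts, at rate $O(t^{-\beta})$, all solutions with $B/5\le x(0)\le B/2$ and $|\dot x(0)|\le1$.
\item For $\alpha=\alpha_*$ this solution is critical.
\item For $\alpha=\alpha_*$ and $\mu$ slightly above $\mu_c$ there is an analytic, exponentially attracting response solution $u_\mu$. As $\mu\downarrow\mu_c$ it converges uniformly to the critical one, and $\|\nabla u_\mu\|_\infty\to\infty$.
\end{enumerate}
\end{theorem}

The threshold is a quasi-periodic saddle-node bifurcation \cite{NO,AJ}. For weak forcing a stable and an unstable torus merge smoothly there. For strong forcing they can touch on a null set and leave a discontinuous strange non-chaotic attractor \cite{J,F}. A critical point between the two regimes, with a continuous non-smooth invariant curve, was described for forced circle maps by Kuznetsov, Neumann, Pikovsky and Sataev \cite{KNPS}, using numerics and a renormalisation ansatz; see also \cite{OWGF}. Theorem \ref{t3} proves that such tori exist. The closest rigorous results known to us are Koch's computer-assisted constructions for the golden mean, of a Hamiltonian with a critical torus \cite{K1} and of critical linear skew products \cite{K2}. We know of no earlier result for equation \eqref{main}.

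Along the way we decide when the Riccati equation has a response solution at threshold. The general theory \cite{NO,AJ} allows a discontinuous invariant graph with zero exponent, and the next theorem excludes it.

\begin{theorem}\label{t4}
Assume Hypothesis \ref{h1}, and let $V$ be real analytic. Then $\dot x+x^2=\mu_c+V(\omega t)$ has a response solution if and only if $L(V)=0$. That solution is H\"older continuous and is the only bounded one.
\end{theorem}

Section \ref{s2} proves a priori bounds for linear systems, and Theorem \ref{t4}. Section \ref{s3} shows that on long time scales \eqref{nf} behaves like a linear system, and locates $\alpha_*$ by a shooting argument. Theorems \ref{t1} and \ref{t2} follow in Section \ref{s4}.

We rely on Avila's global theory of cocycles \cite{A,AJS}, and several ideas are borrowed. Cross-ratio distortion, and bounds which eventually forget the initial system, come from one-dimensional dynamics \cite{Y,Sw,Su}. Renormalising at a well chosen phase is as in \cite{AK}, and moving the phase off the real axis is as in \cite{SS}. Lemma \ref{aval} is a form of the avalanche principle \cite{GS}.

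\section{Proof of Theorem \ref{t4}}\label{s2}

Write $\psi=t\omega+z\omega'$, with $\omega'\perp\omega$ and $|\omega||\omega'|=4\pi^2$. Then $\T^2=\R^2/\Lambda$ for a lattice $\Lambda$ of covolume $1$, and $V=V(t,z)$. Time translates $t$, and $z=\theta+iy$ is a parameter which we allow to be complex. By Hypothesis \ref{h1} there is $\gamma'>0$ with $|\lambda_1\lambda_2|\ge\gamma'$ for all $\lambda\in\Lambda\setminus\{0\}$. The set $\cL$ of lattices of covolume $1$ with this property is compact, and invariant under $(t,z)\mapsto(t/T,Tz)$. Each of them projects injectively onto a dense subgroup of the $t$-axis. Fix $R$ such that each of them meets every translate of $[0,1]\times[0,R]$.

We use the cross-ratio
\[
[\xi_1,\xi_2,\xi_3,\xi_4]=\frac{(\xi_2-\xi_1)(\xi_4-\xi_3)}{(\xi_3-\xi_2)(\xi_4-\xi_1)}.
\]

\begin{rmk}\label{qs}
If four increasing points have cross-ratio at least $c$, each outer gap is at least $c$ times the middle one. Hence an increasing function satisfying this bound at all equally spaced quadruples, of spacing at most $1$, is locally quasisymmetric. A sequence of such functions, affinely normalised, has a subsequence converging locally uniformly to a continuous strictly increasing function. It suffices that the $j$-th function satisfy the bound for spacings at least $a_j$, with $a_j\to0$.
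\end{rmk}

\begin{rmk}\label{rec}
For a sequence $\xi_k$ put $q_k=(\xi_{k+2}-\xi_{k+1})/(\xi_{k+1}-\xi_k)$ and $c_k=[\xi_k,\dots,\xi_{k+3}]$. Then $q_{k+1}=c_k(1+q_k)/(1-c_kq_k)$. So if $|q_0|\le1/2$ and all $|c_k|\le\sigma\le1/4$, then $|q_k|\le2\sigma$ for all $k\ge1$.
\end{rmk}

Let $S_Y=\{|\im z|\le Y\}$. A \emph{frieze} consists of $\Lambda\in\cL$ and a continuous map $v:\R\times S_Y\to\C^2$, holomorphic in $z$, such that $D(s,t;z)=\det(v(s,z),v(t,z))$ has the following properties:
\begin{itemize}
\item $D(s+\lambda_1,t+\lambda_1;z+\lambda_2)=D(s,t;z)$ for $\lambda\in\Lambda$;
\item $D(s,t;z)>0$ for $s<t$ and real $z$;
\item for some $r>0$, $D(s,t;z)\ne0$ whenever $0<t-s\le r$.
\end{itemize}
Friezes with given $Y$ and $r$ converge if their lattices converge and their functions $D$ converge locally uniformly. Let $\xi(t,z)$ be the point of the Riemann sphere defined by $v(t,z)$. With $D_{ik}=D(t_i,t_k;z)$ one has
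\begin{equation}\label{ptol}
D_{13}D_{24}=D_{12}D_{34}+D_{23}D_{14},
\end{equation}
and the cross-ratio of the points $\xi(t_i,z)$ is
$\chi(t_1,t_2,t_3,t_4;z)=D_{12}D_{34}/(D_{23}D_{14})$. Set
\begin{gather*}
\chi_T(t;z)=\chi(t,t+T,t+2T,t+3T;z),\\
L(y)=\limsup_{T\to\infty}\frac1T\log\sup_{t,\theta}|D(t,t+T;\theta+iy)|.
\end{gather*}

\begin{lemma}\label{lyap}
On $|y|<Y$ the function $L$ is non-negative, even and convex, and its slopes belong to $2\pi\Z$. It depends continuously on the frieze. If $L$ is a positive constant near $0$, then $\chi_T(t;\theta)\to0$ uniformly as $T\to\infty$.
\end{lemma}

This translates results of \cite{A,AJS}; see Appendix \ref{aa}.

\begin{lemma}\label{aval}
Let $t_0<t_1<\dots$ have gaps in $[1,3]$, and let $\im z=y$. If $\inf_k|D(t_k,t_{k+1};z)|>0$ and $|\chi(t_k,\dots,t_{k+3};z)|\le\sigma\le1/4$ for all $k$, then $6L(y)\ge\log(1/2\sigma)$.
\end{lemma}

\begin{proof}
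Put $\xi(t_0,z)$ at infinity, so that $q_0=0$ in Remark \ref{rec}. Then $\xi(t_{k+1},z)-\xi(t_k,z)=O((2\sigma)^k)$. Up to a constant factor this difference equals $D(t_k,t_{k+1})/(D(t_0,t_k)D(t_0,t_{k+1}))$.
\end{proof}

Let $\kappa\ge0$ be an integer. A \emph{$\kappa$-family} is a compact set of friezes all of which satisfy $L(y)\le2\pi\kappa|y|$.

\begin{lemma}\label{good}
For each $\kappa$-family there are $T_1,Y_1>0$ such that, for every member, every $T\ge T_1$ and every $\sigma\in(0,1)$,
\[
|D(t,t+T;\theta+w)|\le D(t,t+T;\theta)\,\exp\big(C(1+T|w|/\sigma^2)^2\big)\qquad(|w|\le Y_1)
\]
for all $(t,\theta)$ outside a subset of $\R^2/\Lambda$ of measure $C\sigma$. Here $C$ depends only on $\kappa$.
\end{lemma}

The proof is in Appendix \ref{ab}. The point of the next lemma is that its constants do not depend on the family.

\begin{lemma}\label{bounds}
There are $c_0,h_0>0$, depending only on $\kappa$ and $\cL$, with the following property. For each $\kappa$-family there is $T_0$ such that, for every member and every $T\ge T_0$,
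\begin{itemize}
\item[(a)] $\chi_T(t;\theta)\ge c_0$ for all real $t,\theta$;
\item[(b)] $D(s,t;z)\ne0$ if $0<t-s\le T$ and $|\im z|\le h_0/T$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a sequence of friezes, each taken from some $\kappa$-family, and rescale the $j$-th by $(t,z)\mapsto(t/T_j,T_jz)$. In the arguments by contradiction below, $T_j$ may be taken as large as we like in terms of the $j$-th family. The rescaled friezes $(\Lambda_j,D_j)$ still satisfy $L_j(y)\le2\pi\kappa|y|$. We pass to subsequences freely.

\emph{Step 1: limits at a good point.} Assume $\Lambda_j\to\Lambda$, and let $\Gamma$ be the projection of $\Lambda$ on the $t$-axis. For $t\in\Gamma$ let $(t,t^*)\in\Lambda$, and let $(t^j,t^{*j})\in\Lambda_j$ be the corresponding vector, which converges to it. For positive $t\in\Gamma$ choose $\sigma_t$ with $C\sum\sigma_t<1$ and with $t/\sigma_t^2\to0$ along some sequence $t=\tau_k\to0$.

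There is a point at which Lemma \ref{good} holds for all lengths $t^j\ge1/j$ at once, with $\sigma=\sigma_t$. Move it to the origin and put $d^j_t=D_j(0,t^j;0)$. By Montel's theorem and periodicity, for $s<t$ in $\Gamma$,
\begin{equation}\label{lim}
D_j(s^j,t^j;z)/d^j_{t-s}\to f_{t-s}(z-s^*)
\end{equation}
locally uniformly, where $f_t$ is entire and $f_t(0)=1$. The functions $f_{\tau_k}$ are uniformly bounded on discs exhausting $\C$, so $f_{\tau_k}\to1$ locally uniformly.

\emph{Step 2: the numbers $d^j_t$ are comparable.} We may assume that every integer combination of the sequences $(\log d^j_t)_j$ has a limit in $[-\infty,\infty]$. Modulo bounded sequences these combinations form a totally ordered group. Let $e(t)$ be the class of $(\log d^j_t)_j$. Evaluating \eqref{ptol} at a real $z$ where none of the limits \eqref{lim} vanishes, we get
\[
e(a+b)+e(b+c)=\max\{e(a)+e(c),\ e(b)+e(a+b+c)\}
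\]
for positive $a,b,c\in\Gamma$. Taking $c=a$ shows that $e$ is non-decreasing. So for $c\le b$ the second term is the maximum, and it follows that $\ell(a)=e(a+b)-e(b)$ does not depend on $b$. The function $\ell$ is additive and non-negative. Hence it vanishes identically or nowhere.

Suppose it vanishes nowhere. The constant factor in a cross-ratio with gaps $a,b,c$ has class $e(a)+e(c)-e(b)-e(a+b+c)=-2\ell(b)<0$. Choose $y\in(0,1)$ such that no $f_t$ vanishes on $\im z=y$. Then each such cross-ratio tends to $0$ locally uniformly on that line. Pick $\lambda^k\in\Lambda_j\cap([2k,2k+1]\times[0,R])$ and put $t_k=\lambda_1^k$. Translation by $-\lambda^k$ turns $\chi(t_k,\dots,t_{k+3};iy)$ into one of finitely many such cross-ratios, evaluated on a fixed segment of the line. Lemma \ref{aval} gives $L_j(y)\to\infty$, a contradiction.

So $\ell=0$. After division by a single constant, all the $D_j(s^j,t^j;z)$ converge to positive multiples $D_\infty(s,t;z)$ of the functions \eqref{lim}. For real $z$ and $\tau=\tau_k$ with $k$ large, \eqref{ptol} gives
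\[
D_\infty(s,t)\,D_\infty(s+\tau,t+\tau)\ge D_\infty(s,s+\tau)\,D_\infty(t,t+\tau)>0.
\]
Thus $D_\infty(s,t;z)>0$ for \emph{all} real $z$ and all $s<t$ in $\Gamma$.

\emph{Step 3: proof of (a).} If no $c_0$ works, there is a sequence as above with $\chi_1(t_j;\theta_j)\to0$. By periodicity we may assume that $(t_j,\theta_j)$ converges. Shrinking the two outer time intervals decreases the cross-ratio. Shrink them to intervals whose end points have the form $s^j$, $s\in\Gamma$. The new cross-ratio has a positive limit by Step 2, a contradiction.

\emph{Step 4: proof of (b).} Let $y(T)\le Y$ be the infimum of $|\im z|$ over the zeros of all $D(s,t;\cdot)$ with $0<t-s\le T$. We claim that there is $h_0$, independent of the family, such that for large $T$
\begin{equation}\label{yT}
y(4T)\ge\min\{y(T)/2,\ h_0/T\}.
\end{equation}
Otherwise there is a sequence as above with $D_j(s_j,t_j;z_j)=0$, $1<t_j-s_j\le4$ and $y_j=|\im z_j|\to0$, while lengths at most $1$ have no zeros in $|\im z|<2y_j$. Assume $(s_j,t_j,\re z_j)\to(s,t,\theta)$, and let $\Delta_j$ be the disc with centre $\re z_j$ and radius $2y_j$.

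Normalise $\xi_j$ at three times of the form $a^j$, $a\in\Gamma$. By Step 2, for each $a\in\Gamma$ the function $\xi_j(a^j,\cdot)$ tends on $\Delta_j$ to a constant $\xi(a)$. By (a) and Remark \ref{qs}, $\xi$ extends to a continuous injective function on $\R$. On $\Delta_j$ the function $\xi_j(s_j,\cdot)$ avoids $\xi_j(a^j,\cdot)$ whenever $0<|a-s|<1$ and $j$ is large. Rescaled to the unit disc, these functions therefore form a normal family. A limit equals $\xi(s)$ at the centre. If it were not constant, it would omit all those values $\xi(a)$, by Hurwitz's theorem. This is impossible, since they accumulate at $\xi(s)$. So $\xi_j(s_j,z_j)\to\xi(s)$, and likewise $\xi_j(t_j,z_j)\to\xi(t)\ne\xi(s)$. This contradicts $D_j(s_j,t_j;z_j)=0$ and proves \eqref{yT}.

For fixed $T$, $y(T)$ is bounded below on the family by compactness. By \eqref{yT}, $Ty(T)$ at least doubles when $T$ is multiplied by $4$, until it reaches $4h_0$, and it then stays above $4h_0$ along that sequence. Since $y$ is non-increasing, (b) follows.
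\end{proof}

We now describe the limits under rescaling. A \emph{pattern} is a pair $F=(\Lambda,\chi)$, where $\Lambda\in\cL$ and $\chi$ is a continuous $\Lambda$-periodic function of $t_1<\dots<t_4$ and of real $z$. Fix a metric for convergence of $\Lambda$ and locally uniform convergence of $\chi$. Let $\mathcal R_TF$ be the pattern $\chi(Tt_1,\dots,Tt_4;z/T)$, with the rescaled lattice. Let $\cF(h,c)$ consist of the patterns such that
\begin{itemize}
\item[(i)] for each real $z$, $\chi$ is the cross-ratio of a continuous strictly increasing function $\xi(\cdot,z)$, and $\chi_T\ge c$ for $T\le1$;
\item[(ii)] if $t_4-t_1\le1$, then $\chi$ extends holomorphically to $|\im z|<h/(t_4-t_1)$ and omits $0$ and $-1$ there.
\end{itemize}
This set is compact, by Remark \ref{qs} and Montel's theorem, because the short cross-ratios determine the others.

Each $F\in\cF(h,c)$ comes from a frieze on any given strip $S_Y$. Take $r$ small compared with $\min\{1,h/Y\}$, and normalise $\xi$ at the times $0,r,2r$. By (ii), $\xi$ continues holomorphically to $S_Y$, one time step after another, and times at distance at most $2r$ have distinct images. The condition
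\[
D(t-r,t)\,D(t,t+r)/D(t-r,t+r)=1
\]
has degree two in $v(t)$ and degree zero in $v(t\pm r)$, so it fixes a lift $v$ up to sign. A continuous choice of sign gives a frieze, which depends continuously on $F$. Two friezes with the same pattern differ by a periodic non-vanishing factor. Hence $L_F$ is well defined on $\R$, and $L_{\mathcal R_TF}(y)=TL_F(y/T)$. Put
\[
\cK_\kappa=\Big\{F\in\bigcup_{h,c>0}\cF(h,c):\ L_F(y)\le2\pi\kappa|y|\text{ for all }y\Big\}.
\]

\begin{coro}\label{K}
The set $\cK_\kappa$ is a compact subset of $\cF(h_0,c_0)$, invariant under every $\mathcal R_T$. For the patterns $F$ of a $\kappa$-family, $\dist(\mathcal R_TF,\cK_\kappa)\to0$ uniformly as $T\to\infty$.
\end{coro}

\begin{proof}
Let $F_j$ come from a $\kappa$-family and let $T_j\to\infty$. By Lemma \ref{bounds}, a subsequence of $\mathcal R_{T_j}F_j$ converges to an element of $\cF(h_0,c_0)$. With the lifts just described, the friezes converge on every strip. So the limit lies in $\cK_\kappa$ by Lemma \ref{lyap}, which proves the second statement.

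By Lemma \ref{lyap} again, each $\cK_\kappa\cap\cF(h,c)$ is a $\kappa$-family. If $F$ belongs to it, so does $\mathcal R_{T/j}F$ for large $j$. Hence $\mathcal R_TF=\mathcal R_j\mathcal R_{T/j}F$ lies in $\cK_\kappa\cap\cF(h_0,c_0)$.
\end{proof}

We return to the Riccati equation with $\mu=\mu_c$. Let $|V|\le m$ on $\R\times S_Y$, take $B^2\ge100(2m+3)$, and set $a_0=B$. Let $x_s(t;z)$, $t\ge s$, be the solution with $x_s(s;z)=B$. We call $t-s$ its \emph{age}. For real $z$ it stays above every bounded solution, and $|x_s|\le B/10$ from age $a_0$ on.

Write $x_s=\dot\phi_s/\phi_s$ with $\phi_s(s)=1$. The vectors $v(s,z)=(\phi_s(0),\dot\phi_s(0))$ form a frieze, because $D(s,t)=\phi_s(t)(B-x_s(t))$. Its exponent $L(0)$ is $L(V)$, and its pattern $F_V$ is
\begin{equation}\label{pat}
\chi(t_1,t_2,t_3,t_4;z)=[x_{t_1}(t_4;z),\,x_{t_2}(t_4;z),\,x_{t_3}(t_4;z),\,B].
\end{equation}

\begin{lemma}\label{start}
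Let $V$ range over a compact set on which $L(V)=0$. There are $\kappa$ and $h\in(0,h_0/2)$ such that $\dist(\mathcal R_TF_V,\cK_\kappa)\to0$ uniformly, and $|x_s(t;z)|\le B/4$ whenever $t-s\ge a_0$ and $|\im z|\le h/(t-s)$.
\end{lemma}

\begin{proof}
The functions $L$ are convex, uniformly bounded and zero at $0$. So the friezes form a $\kappa$-family for some $\kappa$, and Corollary \ref{K} applies. For bounded ages the estimate holds by continuity. For large $T=t-s$, Lemma \ref{bounds}(b) says that on $|\im z|\le h_0/T$ the meromorphic function $x_s(t;\cdot)$ avoids $x_{t-ka_0}(t;\cdot)$, $k=1,2,3$. These three functions are uniformly separated. By Montel's theorem the $x_s(t;\cdot)$ are equicontinuous in the variable $Tz$, and the estimate follows for small $h$.
\end{proof}

Now suppose $L(V)=0$. Let $u$ be a bounded solution and put $w_T(t)=x_{t-T}(t)-u(t)$. Let $x_2,x_3,x_4$ start at the times $t-2T,t-T,t$, and suppose $\chi_T\ge c$. At time $t+T$,
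\begin{equation}\label{inv}
[u,x_2,x_3,x_4]^{-1}\ge\frac{x_3-x_2}{x_4-x_3}\ge[x_2,x_3,x_4,B]\ge c.
\end{equation}
The left side is a constant of motion. Evaluating it at time $t$, where $x_4=B$, gives
\begin{equation}\label{dec}
w_T-w_{2T}\ge(c/3)\,w_{2T}.
\end{equation}
By Lemma \ref{bounds}(a) this holds for all large $T$, so $0\le w_T\le CT^{-\beta}$ for some $\beta>0$. Hence $u$ is unique, and is the uniform limit of the periodic functions $x_{t-T}(t;z)$. By Lemma \ref{start} and Cauchy's estimate, their $z$-derivatives are $O(T)$. So $u$ is H\"older continuous with exponent $\beta/(1+\beta)$.

Conversely, a response solution $u$ triangularises the linear equation, so $L(V)$ is the modulus of the average of $u$. If this were not zero, $d/dt+2u$ would be invertible on bounded functions. The implicit function theorem would then give a bounded solution for some $\mu<\mu_c$. Theorem \ref{t4} is proved.

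\section{Proof of Theorem \ref{t3}}\label{s3}

Let $m$ bound all the $V_\alpha$, and take $B$ and $a_0$ as above. In this section $g(x)=x^2+p(x)$, $|\mu|\le m+1$ and $\delta$ is small. Constants do not depend on $\delta$, and $\delta=0$ is allowed. Now $x_s$ is the solution of \eqref{nf} with $x_s(s)=B$ and, if $\e>0$, $\dot x_s(s)=0$. As long as $|x_s|\le B+1$, variation of constants shows that $\dot x_s$ is bounded and that
\begin{equation}\label{slow}
\dot x_s=\mu+V-g(x_s)+O(\e)+O(e^{-(t-s)/\e}).
\end{equation}
Bounded solutions satisfy \eqref{slow} without the last term. In particular, solutions converge on finite time intervals to those of the Riccati equation as $\delta\to0$.

\begin{lemma}\label{thr}
Bounded solutions satisfy $|u|\le B/10$. The threshold exists, does not depend on the real parameter $z$, is continuous in $\alpha$, and is within $O(\delta)$ of the Riccati threshold. For $\mu\ge\mu_c$ and real $z$, $x_s$ stays above every bounded solution and below $B+1$, and $|x_s|\le B/10$ from age $a_0$ on.
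\end{lemma}

\begin{proof}
For real $x$ with $B/10\le|x|\le B+1$ we have $\mu+V-g(x)\le-2+\delta$. With \eqref{slow} this gives the bound on $u$ and the upper bounds on $x_s$.

Let $u$ be a subsolution with $|u|\le B/10$ and $|\dot u|\le C$, and put $w=x_s-u$. Then $r=\dot w/w$ is initially bounded and satisfies $\e\dot r\ge-r-\e r^2-C$. So $r$ is bounded below and $w$ stays positive. By minimality of the flow on $\T^2$, limits of translates of $x_s$ give bounded solutions for every real $z$.

The function $0$ is a subsolution for $\mu\ge m+\delta$, and there are no bounded solutions for $\mu\le-m-1/2$. The least $\mu$ is attained, by compactness. Finally, a bounded solution becomes a subsolution for another forcing $V'$ if $\mu$ is raised by $\sup|V-V'|$. In the same way one passes between \eqref{nf} and the Riccati equation by raising $\mu$ by $C\delta$.
\end{proof}

For given $z$, possibly complex, call a finite set of solutions $x_s$ \emph{admissible} if their starting times are at least $a_0$ apart, $|x_s|\le B+1$ throughout, and $|x_s|\le B/2$ from age $a_0$ on. For real $z$ we may add one bounded solution, with starting time $-\infty$. For admissible $x_1,\dots,x_4$ consider the divided differences
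\[
r_{12}=\frac{\dot x_2-\dot x_1}{x_2-x_1},\qquad r_{123}=\frac{r_{13}-r_{12}}{x_3-x_2},\qquad r_{1234}=\frac{r_{234}-r_{123}}{x_4-x_1},
\]
which are symmetric in their indices, and put $Q=1+[x_1,x_2,x_3,x_4]^{-1}$.

\begin{lemma}\label{dist}
Admissible solutions never meet, and $|r_{12}|\le C$. One time unit after the last starting time, and from then on, $r_{123}=-1+O(\delta)$. Moreover
\[
|\log Q(t')-\log Q(t)|\le C\delta\Big(1+\int_t^{t'}|x_4-x_1|\,|x_3-x_2|\Big).
\]
\end{lemma}

\begin{proof}
Write $g[\cdots]$ for the divided differences of $g$. Direct computation gives
\begin{align*}
\e\dot r_{12}&=-r_{12}-\e r_{12}^2-g[x_1,x_2],\\
\e\dot r_{123}&=-\big(1+\e(r_{12}+r_{13}+r_{23})\big)r_{123}-g[x_1,x_2,x_3].
\end{align*}
Once these quantities are bounded, one more difference gives $\e\dot r_{1234}=-(1+O(\e))r_{1234}+O(\delta)$, since $g[x_1,\dots,x_4]=O(\delta)$. Also $g[x_1,x_2,x_3]=1+O(\delta)$.

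When the youngest solution starts, at time $t_0$, it is at distance at least $B/2$ from the others. By induction on the order, each divided difference is therefore bounded at $t_0$, and by its equation it stays bounded. In particular $x_2-x_1$ cannot vanish. Up to terms $O(e^{-(t-t_0)/2\e})$ we get $r_{123}=-1+O(\delta)$ and $r_{1234}=O(\delta)$. Finally, $\frac{d}{dt}\log Q=-(x_4-x_1)(x_3-x_2)r_{1234}$.
\end{proof}

\begin{rmk}\label{fac}
For a bounded solution $u$, let $r_u$ be the unique solution of $\e\dot r=-r-\e r^2-g'(u)$ which is $O(1)$ on $\R$. The same proof gives, for $w=x_s-u$,
\begin{equation}\label{ru}
r_u-\dot w/w=\big(1+O(\delta)+O(e^{-(t-s)/2\e})\big)\,w.
\end{equation}
The linearisation at $u$ factors as $(\e\frac d{dt}+1+\e r_u)(\frac d{dt}-r_u)$. If the second factor is invertible on bounded functions, then $\mu>\mu_c$ by the implicit function theorem. This is so if $r_u$ is quasi-periodic with non-zero average. It is also so if $x_s(t)-u(t)$ decays exponentially in $t-s$, uniformly in $s$, because then by \eqref{ru} $\exp\int_s^tr_u$ decays in the same way.
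\end{rmk}

From now on $\mu=\mu_c$. Define $\chi$ by \eqref{pat}, enlarging to $a_0$ any gap smaller than $a_0$. Let $F_n$ be the resulting pattern rescaled by $\mathcal R_{2^n}$.

\begin{lemma}\label{real}
Fix $c>0$ and let $\delta$ be small. Suppose that $T\ge a_0$ and $\chi_T(t;\theta)\ge c$ for all $t,\theta$. Then for real $z$ and $N\ge1$:
\begin{itemize}
\item[(a)] $\int_{s'+T}^\infty(x_{s'}-x_s)\,dt\le CN$ if $a_0\le s'-s\le NT$.
\item[(b)] If the starting times $-\infty\le s_1<\dots<s_4$ have gaps at least $T$ and $s_3-s_2\le NT$, then $Q(t)=Q(s_4)e^{O(N\delta)}$ for all $t\ge s_4$.
\item[(c)] Inequality \eqref{dec} holds for every bounded solution.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ start at $s'-2T,s'-T,s'$. The ratio $(x_2-x_1)/(x_3-x_1)$ is at least $c/(1+c)$ at time $s'+T$, and it stays below $1$. Its logarithmic derivative is $-r_{123}(x_3-x_2)\ge(x_3-x_2)/2$. This proves (a) for $s'-s=T$, and the general case follows by summation. Part (b) follows from (a) and Lemma \ref{dist}. For (c), use (b) to carry \eqref{inv} back to time $t$, with $c/2$ in place of $c$. This suffices, since $(B-u)/(B-x_3)\le11/9$.
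\end{proof}

We now fix the constants. The set of $V_\alpha$ with $L(V_\alpha)=0$ is compact, by Lemma \ref{lyap}. Take $\kappa$ and $h$ from Lemma \ref{start}. Decrease $h$ so that $|x_s|\le B+1$ for all $\alpha$, ages at most $a_0$ and $|\im z|\le h/a_0$. Put $c=c_0/2$. Choose $\eta>0$ such that:
\begin{itemize}
\item a pattern within $\eta$ of $\cK_\kappa$ has $\chi_T\ge c$ for $T\in[1/2,1]$;
\item for $k\in\{0,\kappa\}$, if $F\in\cF(h,c)$ is within $\eta$ of $\cK_k$, then $L_F(0)\le1$ and the slopes of $L_F$ on $[-1,1]$ have modulus at most $2\pi k$.
\end{itemize}
The second choice is possible by compactness and Lemma \ref{lyap}: near $\cK_k$ these slopes are at most $L_F(2)-L_F(1)<2\pi(k+1)$, and they lie in $2\pi\Z$. Finally, choose $n_0$ with $2^{n_0}\ge2a_0$ such that the Riccati equations with $L(V_\alpha)=0$ have $\dist(F_n,\cK_\kappa)\le\eta/4$ for $n\ge n_0$.

Let $I_{n_0}=[a_0,2^{n_0}]$, and $I_n=[2^{n-1},2^n]$ for $n>n_0$. Consider the condition
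\begin{itemize}
\item[$(P_n)$] $\dist(F_n,\cK_\kappa)\le\eta$; and if $t-s\in I_n$ and $|\im z|\le h/(t-s)$, then $x_s(\cdot\,;z)$ exists up to time $t$ and $|x_s(t;z)|\le B/2$.
\end{itemize}
Let $(P_n^+)$ be the same condition with $\eta/2$ and $B/3$. Let $Z$ be the set of $\alpha$ for which $(P_n)$ holds for all $n\ge n_0$. It is closed.

\begin{lemma}\label{hol}
If $(P_n)$ holds for $n_0\le n\le n'$, then $0\le w_T\le CT^{-\beta}$ for $a_0\le T\le2^{n'}$. For $\alpha\in Z$, assertion 1 of Theorem \ref{t3} holds.
\end{lemma}

\begin{proof}
The decay follows from Lemma \ref{real}(c). Uniqueness and H\"older continuity follow as at the end of Section \ref{s2}. The top exponent is the average of $r_u$, which vanishes by Remark \ref{fac}. By the comparison argument of Lemma \ref{thr}, the solutions in assertion 1 stay between $u$ and the solution $x_s$ with $s=0$.
\end{proof}

An \emph{approximating sequence} is a sequence of equations, with $\delta_j\to0$ and parameters $\alpha_j$, together with integers $n_j\to\infty$, such that the $j$-th equation satisfies $(P_n)$ for $n_0\le n\le n_j$. We write $T_j=2^{n_j}$. A \emph{limit} of the sequence is a limit of its patterns $F_{n_j}$.

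\begin{lemma}\label{comp}
Every approximating sequence has a subsequence with a limit $F\in\cF(h,c)$. All slopes of $L_F$ have modulus at most $2\pi\kappa$, and $L_F$ is not a positive constant near $0$.
\end{lemma}

\begin{proof}
Fix $\tau$ and put $X_j(s)=x_{T_js}(T_j\tau;z/T_j)$ for $s<\tau$ and real $z$. By Lemma \ref{real}(b), the cross-ratios of $X_j$ and the values of $F_{n_j}$ differ by $o(1)$ in the spherical metric, uniformly on compact sets of quadruples. Remark \ref{qs} then applies to $X_j$. So the $F_{n_j}$ are asymptotically equicontinuous in the times, and any limit satisfies (i). By Lemma \ref{dist} they satisfy (ii), apart from gaps tending to zero. Montel's theorem gives equicontinuity in $z$ for short quadruples, and these determine the others up to $o(1)$. Hence a subsequence converges to some $F\in\cF(h,c)$.

For every $k\ge0$ the pattern $\mathcal R_{2^{-k}}F$ is within $\eta$ of $\cK_\kappa$. This bounds the slopes of $L_F$ on $|y|\le2^k$.

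Suppose that $L_F$ is a positive constant near $0$. By Lemma \ref{lyap} there is $N$ such that, for large $j$, the $j$-th equation has $\chi_S\le1/8$ everywhere, where $S=NT_j$. By Lemma \ref{real}(b), any four consecutive terms of $B,x_{t-S}(t),x_{t-2S}(t),\dots$ have cross-ratio at most $1/4$. The first ratio of gaps is below $1/2$, so by Remark \ref{rec} all of them are. Thus $x_s(t)$ converges to a bounded solution exponentially fast as $t-s\to\infty$. By Remark \ref{fac} this contradicts $\mu=\mu_c$.
\end{proof}

\begin{lemma}\label{cont}
If an approximating sequence has a limit $F\in\cK_\kappa$, then $(P^+_{n_j+1})$ holds for large $j$.
\end{lemma}

\begin{proof}
Since $\mathcal R_2F\in\cK_\kappa$, only the bound on the solutions needs proof. We use the rescaled variables. By periodicity and compactness it suffices to follow solutions $U$ started at a convergent sequence of times, which we translate to $0$, at points $z_j\to z$ with $|\im z_j|\le h$. The curve $\xi(\cdot,z)$ of $F$ is injective on $[0,2]$, because $\mathcal R_2F\in\cF(h_0,c_0)$ and $h<h_0/2$.

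Solutions of age at most $1/8$ are defined for $|\im z|\le8h$. By Vitali's theorem, cross-ratios formed from them and from $B$ converge to those of $\xi(\cdot,z)$. Here a solution corresponds to its starting time, and $B$ to the present time.

Divide $[1/8,2]$ into windows $[t_0,t_0+1/32]$. In each window let $X_i$, $i=1,2,3$, be the solution started at $t_0-i/32$. On the disc of radius $8h$ about $\re z_j$, Schwarz's lemma gives $|X_i(t;z_j)|\le B/5$. Harnack's inequality for $\log(B/|X_i-X_k|)$ on the same disc gives
\begin{equation}\label{har}
|X_i-X_k|^2(t;z_j)\le B\,(X_1-X_3)(t;\re z_j).
\end{equation}
The right side tends to $0$ by Lemma \ref{hol}. Its integral over the window, in the original time, is bounded by Lemma \ref{real}(a).

Suppose that $U$ is admissible up to $t_0$, and that $[U,X_3,X_2,X_1]$ at time $t_0$ converges to the corresponding cross-ratio of $\xi$. This is true for the first window. As long as
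\begin{equation}\label{apr}
|U-X_1|\le C_1|X_1-X_2|,
\end{equation}
we have $|U|\le B/3$ for large $j$. By Lemma \ref{dist} and \eqref{har}, the quantity $Q$ of $U,X_3,X_2,X_1$ then changes only by a factor $1+O(C_1\delta_j)$. So modulo M\"obius maps the points $U,X_3,X_2,X_1,B$ converge, uniformly in time, to five distinct points of $\xi$. Since $X_1-X_2\to0$ and $|B-X_i|\ge B/2$, this gives \eqref{apr} with a constant $C_2$ depending only on $F$.

Take $C_1=2C_2$. Then \eqref{apr} holds at $t_0$ and cannot fail inside the window. At the end of the window, the convergence of the five points gives the hypothesis for the next one. Finitely many windows cover $[1/8,2]$.
\end{proof}

\begin{lemma}\label{strict}
For small $\delta$, $1\notin Z$, and every $\alpha\in Z$ satisfies $(P_n^+)$ for all $n\ge n_0$. Limits of approximating sequences with $\alpha_j\in Z$ belong to $\cK_\kappa$.
\end{lemma}

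\begin{proof}
Let $F$ be such a limit. By Lemma \ref{comp}, every $\mathcal R_{2^k}F$, $k\ge0$, lies in $\cF(h,c)$, and it is within $\eta$ of $\cK_\kappa$. So $2^kL_F(0)\le1$ for all $k$, and $L_F(0)=0$. With the bound on the slopes this gives $F\in\cK_\kappa$.

Let $\delta_j\to0$, $\alpha_j\in Z$ and $\alpha_j\to\alpha$. The Riccati equation at $\alpha$ inherits $\chi_T\ge c$ for all large $T$. By \eqref{dec} it has a response solution, so $L(V_\alpha)=0$ by Theorem \ref{t4}. In particular $\alpha\ne1$.

Suppose that $(P^+_{n_j})$ fails for the $j$-th equation. The $n_j$ have no bounded subsequence, because the Riccati equation at $\alpha$ satisfies these conditions with $\eta/4$ and $B/4$. But $n_j\to\infty$ is excluded by the first paragraph and Lemma \ref{cont}, applied with $n_j-1$.
\end{proof}

The next lemma says that $\cK_0$ is a trap.

\begin{lemma}\label{trap}
There is $n_1$ such that the following holds for small $\delta$. If $n'\ge n_1$, $(P_n)$ holds for $n_0\le n\le n'$, and $\dist(F_{n'},\cK_0)\le\eta$, then $\alpha\in Z$.
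\end{lemma}

\begin{proof}
By compactness there is $k\ge1$ such that each element of $\cK_\kappa$ with $L=0$ on $|y|\le2^k$ is within $\eta/2$ of $\cK_0$. It suffices to show that the hypothesis passes from $n'$ to $n'+k$. If it does not, however large $n_1$ and however small $\delta$, the counterexamples form an approximating sequence. Let $F$ be a limit.

By the choice of $\eta$, $L_F$ is constant on $[-1,1]$. By Lemma \ref{comp} the constant is $0$, and $F\in\cK_\kappa$. Applying Lemma \ref{cont} $k$ times gives $(P_n)$ up to $n_j+k$. Also $F_{n_j+k}\to\mathcal R_{2^k}F$, which is within $\eta/2$ of $\cK_0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{ac}
Let $0<\delta_j\to0$ and $\alpha_j\in Z$. If none of the response solutions is critical, there are $n_j\to\infty$ with $\dist(F_{n_j},\cK_0)\to0$.
\end{lemma}

\begin{proof}
Fix $j$, and let $u$ be in $W^{1,1}$ of some open set. Then $u(t,\cdot)$ is absolutely continuous on a common interval for two different times $t$. The positions at two times determine nearby solutions analytically, because the linearised equation factors and so has no conjugate points. Using the flow, we conclude that $\partial_zu\in L^1(\T^2)$.

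The equation for $r_u$ shows that $r_u$ is a Lipschitz function of the past of $u$, with exponentially decaying weight. So $\partial_zr_u\in L^1(\T^2)$, and this function has zero average. By the ergodic theorem, for each fixed $\zeta\in\R$,
\[
\sup_{t-3T\le s\le t}\Big|\int_s^t\big(r_u(\tau,\theta+\zeta/T)-r_u(\tau,\theta)\big)\,d\tau\Big|\to0
\]
in measure as $T\to\infty$. By \eqref{ru}, $w=x_s-u$ satisfies
\[
\frac1{w(t)}=\frac{e^{-\int_{s+1}^tr_u}}{w(s+1)}+\int_{s+1}^t(1+O(\delta))\,e^{-\int_\tau^tr_u}\,d\tau.
\]
So, outside a set whose measure tends to $0$, the shift $\theta\mapsto\theta+\zeta/T$ multiplies $w_T,w_{2T},w_{3T}$ by factors $1+O(\delta)$. Now
\[
\chi_T(t-3T;\theta)=(1+o(1))\,\frac{w_{2T}-w_{3T}}{w_T-w_{2T}},
\]
and the denominator is comparable to $w_T$ by \eqref{dec}. So the shift changes $\chi_T$ by $O(\delta)$ outside that set.

Choose $n_j$ by a diagonal argument over rational $\zeta$ and the scales $2^{n_j-k}$, $k\ge0$. For any limit $F$, all the functions $\chi_{2^{-k}}$ are then independent of $z$. These determine $F$, so its frieze is independent of $z$ and $L_F$ is constant. By Lemma \ref{strict}, $L_F(0)=0$. Hence $F\in\cK_0$.
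\end{proof}

We can now conclude. For $V=0$ and $\delta=0$, Corollary \ref{K} gives $\dist(F_n,\cK_0)\to0$. By continuous dependence up to one large $n$ and by Lemma \ref{trap}, $Z$ contains a neighbourhood of $0$ when $\delta$ is small. As $Z$ is closed and $1\notin Z$,
\[
\alpha_*=\sup\{\alpha:[0,\alpha]\subset Z\}
\]
lies in $(0,1)\cap Z$ and is not an interior point of $Z$. Assertion 1 is Lemma \ref{hol}.

Suppose that assertion 2 fails along a sequence $\delta_j\to0$. By Lemma \ref{ac}, for large $j$ there is $n_j\ge n_1$ with $\dist(F_{n_j},\cK_0)<\eta$ at $\alpha_*$. By Lemma \ref{strict} the finitely many conditions $(P_n)$, $n\le n_j$, hold there with room to spare. So all $\alpha$ near $\alpha_*$ satisfy the hypothesis of Lemma \ref{trap}. Then $\alpha_*$ is interior to $Z$, a contradiction.

For assertion 3, let $u$ be the critical solution and let $x_s$ now correspond to $\mu>\mu_c$. Take $s'\le s-a_0$, so that $u<x_{s'}<x_s$. Put $w=x_s-u$, and let $r$ be the logarithmic derivative of $x_s-x_{s'}$. By convexity of $g$,
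\[
\Big(\e\frac d{dt}+1+\e r\Big)(\dot w-rw)=\e\ddot w+\dot w+g[x_{s'},x_s]\,w\ge\mu-\mu_c.
\]
After a bounded time $\dot w-rw\ge(\mu-\mu_c)/2$. As $w\le2B$, the ratio $w/(x_s-x_{s'})\ge1$ grows exponentially. So $x_{t-T}(t)$ converges exponentially fast, and uniformly, to a response solution $u_\mu$. By Remark \ref{fac} it is exponentially stable. The implicit function theorem, with complex translations of $\psi$ as parameters, shows that it is analytic.

Finally, $u\le u_\mu\le x_{t-T}(t)$ for every $T$. Letting $\mu\downarrow\mu_c$ and then $T\to\infty$ gives $u_\mu\to u$ uniformly. Since $u$ is not Lipschitz, $\|\nabla u_\mu\|_\infty\to\infty$. Theorem \ref{t3} is proved.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

\begin{lemma}\label{pos}
Under Hypotheses \ref{h1} and \ref{h2}, $L(k^2V)>0$ for all large $k$.
\end{lemma}

Results of this kind are due to Sorets and Spencer \cite{SS} and to Bjerkl\"ov \cite{Bj}. A proof in our setting is in Appendix \ref{ac2}. We apply Theorem \ref{t3} to the path $V_\alpha=\alpha k^2V$.

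For Theorem \ref{t2} put $a=g''(x_*)/2$ and $x(t)=x_*+\Omega X(\Omega t)/(\e a)$. Then $X$ satisfies \eqref{nf} with $\e\Omega$ in place of $\e$, with $p=O(\Omega/\e)$, and with forcing $\e^2a\,\Omega^{-2}(f-g(x_*))$. Thus $\delta\to0$ as $\Omega\to0$, and Theorem \ref{t3} applies.

For Theorem \ref{t1} put $x=X/\e$, which gives \eqref{nf} with $p=0$. It remains to see that, for $B$ large in terms of $m$, every solution with $\sup|X|<\infty$ has $|X|\le B$. Such a solution satisfies
\[
\dot X(t)=\frac1\e\int_0^\infty e^{-s/\e}(\mu+V-X^2)(t-s)\,ds\le2m+1.
\]
Suppose that $N=\sup X$ is large, and let $X(t_0)>N-1$. Then $X\ge N/2$ on $[t_0-2,t_0]$, so $\dot X<-1$ on $[t_0-1,t_0]$. This gives $X(t_0-1)>N$, which is absurd. If $\inf X=-N$ with $N$ large and $X(t_0)<1-N$, then $X\le-N/2$ on $[t_0,t_0+2]$. Hence $\dot X\le-N^2/10$ on $[t_0+1,t_0+2]$ and $X(t_0+2)<-N$, which is again absurd.

\section{Comments}

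In \cite{CFG} the small parameter is $\e$ times the size of $f$, and dissipation removes the small divisors. In Theorem \ref{t1} the forcing has size $\e^{-2}$ and the contraction rate is zero on average. Every time scale then contributes to the solution. Concavity makes these contributions decay like a power of the scale, which gives H\"older continuity. At $\alpha_*$ their dependence on the phase never dies out, and this prevents smoothness.

Dissipation is still essential: it makes cross-ratios almost constant (Lemma \ref{dist}). The errors made at successive scales need not be summed, because the slopes in Lemma \ref{lyap} are quantised and the constants in Lemma \ref{bounds} depend only on $\kappa$ and $\cL$.

We end with a consequence and with the limits of the argument.
\begin{enumerate}
\item Positive solutions of $\ddot\phi=(\mu_c+V)\phi$ correspond to bounded solutions of the Riccati equation. So if $L(V)=0$, the proof of Theorem \ref{t4} shows that the generalised ground state is unique up to a factor for every phase.
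\item We have not proved that the threshold solution of \eqref{nf} is analytic for $\alpha<\alpha_*$, nor that it becomes discontinuous beyond $\alpha_*$, nor the universal scaling laws of \cite{KNPS}. Hypothesis \ref{h1} enters through the compactness of $\cL$. Other Diophantine vectors, and more than two frequencies, are not covered.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lyap}}\label{aa}

We use three facts about an analytic $SL(2,\C)$ cocycle over an irrational rotation of $\R/\Z$ \cite[Theorems 1.2, 1.4, 1.5]{AJS}; see also \cite{A,BJ}. Its Lyapunov exponent, as a function of the imaginary part of the phase, is convex with slopes in $2\pi\Z$. It is jointly continuous in the rotation and the cocycle. Where it is positive and locally affine, the cocycle is uniformly hyperbolic. We also use that the exponent equals the growth rate of the supremum norm \cite{Fu}.

Let $W(t,z)$ be the matrix with columns $v(t,z)$ and $v(t+r,z)$. The entries of $W(s,z)^{-1}W(t,z)$ are quotients of values of $D$, with denominator $D(s,s+r)$. So these matrices are periodic, their determinants are bounded above and below, and their growth rate is $L(y)$. In particular $L\ge0$, and $L$ is even by reflection.

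The matrices $G_\lambda(z)=W(\lambda_1,z+\lambda_2)W(0,z)^{-1}$ lie in $SL(2,\C)$ and satisfy $v(t+\lambda_1,z+\lambda_2)=G_\lambda(z)v(t,z)$. Let $\lambda,\lambda'$ be a basis of $\Lambda$. Holomorphic vector bundles on an annulus are trivial. So after multiplying $v$ by a holomorphic $SL(2,\C)$-valued function of $z$, we may assume $G_\lambda=I$.

Then $G_{\lambda'}$ is a cocycle over the rotation by $\lambda_2'$ of $\R/\lambda_2\Z$. Its $n$-th iterate is $G_{n\lambda'+k\lambda}$ for any $k$. Choose $k$ so that the second coordinate of $n\lambda'+k\lambda$ is bounded. The first then has modulus $n/|\lambda_2|+O(1)$. So the exponent of the cocycle at height $y$ is $L(y)/|\lambda_2|$. Rescaling the circle to length $1$ gives convexity and the statement on the slopes.

For a nearby frieze, the same multiplier makes $G_\lambda$ close to $I$ on a large rectangle. By Cartan's matrix splitting lemma, a further multiplier close to $I$ makes it equal to $I$ on a slightly smaller strip, as in the normalisation of \cite{AK}. The resulting cocycles are close, which gives continuity.

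If $L$ is a positive constant near $0$, the cocycle is uniformly hyperbolic on the real axis. As $t\to\pm\infty$, the longer column of $W(t,\theta)$ tends in direction to one or the other invariant line. So the monotone limits $\xi(\pm\infty,\theta)$ are these two lines; they are distinct and continuous in $\theta$. Send them to $0$ and $\infty$, so that $\xi$ is positive and increasing. Then $\xi(t+1,\theta)/\xi(t,\theta)$ is continuous, periodic and greater than $1$. Hence $\xi(t+T,\theta)/\xi(t,\theta)\to\infty$ uniformly, and $\chi_T\to0$.

\section{Proof of Lemma \ref{good}}\label{ab}

Let $f$ be holomorphic on the unit disc with $|f|\le e^M|f(0)|$ and $M\ge1$. We claim that, for $\theta\in[-1/8,1/8]$ outside a set of measure $C\sigma$,
\begin{equation}\label{one}
|f(\theta+w)|\le|f(\theta)|\exp\big(C(1+M|w|/\sigma)^2\big)\qquad(|w|\le1/8).
\end{equation}
By Jensen's formula $f$ has at most $CM$ zeros $z_k$ in $|z|\le1/2$. Write $f=e^H\prod(z-z_k)$. The Borel--Carath\'eodory inequality gives $|H'|\le CM$ on $|z|\le1/4$. Since $\log|1+\zeta|\le\re\zeta+|\zeta|^2/2$,
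\[
\log\Big|\frac{f(\theta+w)}{f(\theta)}\Big|\le CM|w|+|w|\,\Big|\sum_k\frac1{\theta-z_k}\Big|+\frac{|w|^2}2\sum_k\frac1{|\theta-z_k|^2}.
\]
By the weak $L^1$ inequality for Cauchy transforms, the first sum is at most $M/\sigma$ outside a set of measure $C\sigma$. Remove also the points within $\sigma/M$ of some $\re z_k$. On the remaining set the second sum has integral at most $CM^2/\sigma$. So it is at most $M^2/\sigma^2$ outside a further set of measure $C\sigma$. This proves \eqref{one}.

Now take a $\kappa$-family, decrease $Y$ slightly, and put $K=2\pi\kappa+1$. For each member there is $S$ with $\sup\|W(t,z)^{-1}W(t+S,z)\|<e^{KYS}$ on $\R\times S_Y$. This is an open condition. By compactness $|D(t,t+T;z)|\le C'e^{KYT}$ on the whole family.

For real $z$ and $T>r$, \eqref{ptol} shows that $D(t,t+T)D(t+r,t+r+T)$ is bounded below. So the average of $\log D(t,t+T;\theta)$ over $\R^2/\Lambda$ is bounded below, uniformly in $T$. Hence
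\[
M(t,\theta)=1+\log\big(C'e^{KYT}/D(t,t+T;\theta)\big)\ge1
\]
has average at most $(K+1)YT$ for large $T$. It is therefore at most $(K+1)YT/\sigma$ outside a set of measure $\sigma$. Apply \eqref{one} on the discs of radius $Y$ centred at the remaining points, and average over the centres. This gives the lemma with $Y_1=Y/8$.

\section{Proof of Lemma \ref{pos}}\label{ac2}

We may assume $\min V=0$. Test functions supported where $V$ is small show that $\mu_c=o(k^2)$. Let $D(s,\cdot\,;z)$ solve $\ddot\phi=(\mu_c+k^2V)\phi$ with $\phi(s)=0$ and $\dot\phi(s)=1$. This defines a frieze with $L(0)=L(k^2V)$. Put $S(s,t;\theta)=\int_s^t\sqrt{V(\tau,\theta)}\,d\tau$. By Hypothesis \ref{h2}, $S\ge S_*>0$ whenever $t-s\ge1$.

Fix a small $\rho>0$. Let $t\in[1,9]$ be the first coordinate of one of the finitely many lattice vectors with second coordinate in $[-R,R]$. Put $q=(V(\cdot,\theta)+C\rho)^{1/2}$. Gronwall's inequality for $kq|\phi|+|\dot\phi|$ gives, for large $k$,
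\[
\log|D(0,t;z)|\le k\big(S(0,t;\theta)+C\sqrt\rho\big)\qquad(|z-\theta|\le6\rho).
\]
For all but finitely many $\theta\in[-R,R]$, $V(\cdot,\theta)$ is positive on $[0,9]$. For these $\theta$ the Liouville--Green approximation gives $\log D(0,t;\theta)=kS(0,t;\theta)+o(k)$.

Take $O(1/\rho)$ such points, $\rho/2$-dense in $[-R,R]$. Apply Cartan's lower bound \cite[Lecture 11]{Le} on the disc of radius $\rho$ about each of them, with exceptional discs whose radii add up to a small multiple of $\rho^2$. Some $y\in(0,\rho/2)$ then avoids all the exceptional discs, so that
\[
\log|D(0,t;\theta+iy)|=kS(0,t;\theta)+O\big(k\sqrt\rho\log(1/\rho)\big)
\]
for all our $t$ and all $|\theta|\le R$.

Choose lattice times $t_i$ as in Step 2 of Lemma \ref{bounds}. For small $\rho$, periodicity and the additivity of $S$ give
\[
\log|\chi(t_i,\dots,t_{i+3};iy)|=-2kS(t_{i+1},t_{i+2};0)+O\big(k\sqrt\rho\log(1/\rho)\big)\le-kS_*.
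\]
By Lemma \ref{aval}, $L(y)\ge kS_*/7$ for large $k$. On a fixed strip $L$ is convex and $0\le L\le Ck$. Hence $L(0)\ge L(y)-Ck\rho>0$ if $\rho$ is small.

\end{document}
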